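\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Cnf{\mathrm{Conf}}

\begin{document}

\title{Words in meridians and the $\kappa$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K10, 55Q15; Secondary: 55R80}

\begin{abstract}
We give a short proof that Koschorke's $\kappa$-invariant separates homotopy Brunnian links, and that it expands in iterated Samelson products with Milnor's $\mu$-invariants as coefficients. The last component of such a link is a word in the meridians of an unlink. An explicit deformation of $\R^3$ shows that $\kappa$ is the same word, evaluated in the loop space of a wedge of $2$-spheres. Neither string links nor framed bordism are needed.
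\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of Cohen, Komendarczyk and Shonkwiler \cite{CKS}, which determines Koschorke's $\kappa$-invariant on homotopy Brunnian links. The argument rests on one observation: when all components but the last form a standard unlink, $\kappa$ comes from a group homomorphism given by an explicit formula, so it is enough to compute it on a meridian.

\subsection{Preliminaries}
Let $n\geq 2$ and put $m=n-1$. A \emph{link map} $L=(L_1,\dots,L_n)$ consists of $n$ maps $S^1\to\R^3$ with pairwise disjoint images, and a \emph{link homotopy} is a homotopy through link maps. We write $LM(n)$ for the set of link homotopy classes, and call the class of the unlink \emph{trivial}. The subset $BLM(n)$ of \emph{homotopy Brunnian} classes consists of those whose proper sublinks are all trivial. Milnor \cite{Milnor54} classified these by $(n-2)!$ integers, the $\mu$-invariants, whose definition is recalled at the end of Section~\ref{S:proof}.

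Let $\Cnf(n)$ be the space of ordered $n$-tuples of distinct points of $\R^3$. Koschorke's invariant is
\[
 \kappa: LM(n)\longrightarrow[\T^n,\Cnf(n)],\qquad \kappa(L)=[L_1\times\dots\times L_n].
\]
Since $\Cnf(n)$ is simply connected, free and pointed homotopy classes agree here.

Koschorke asked whether $\kappa$ is injective, and proved by framed bordism that it is injective on $BLM(n)$ \cite[Theorem 6.1 and Corollary 6.2]{Koschorke97}. The case $n=3$ of his question was settled in \cite{DGKMSV}. The proof for $BLM(n)$ in \cite{CKS} uses the Markov-type theorem of Habegger and Lin \cite{HL} and a study of Brunnian subgroups, first among string links and then in a torus homotopy group of $\Cnf(n)$. The later result for string links \cite{CKKS} takes the Brunnian case as input. For relations with diagram complexes and with Massey products, see \cite{KKV} and \cite{KKM}.

\subsection{Statement of the main result}
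Fix points $q_1,\dots,q_n\in\R^3$ at mutual distances greater than $6$, and let
\[
 W=\R^3\setminus\{q_1,\dots,q_m\}\simeq S^2\vee\dots\vee S^2,
\]
based at $q_n$. We regard $W$ as a subspace of $\Cnf(n)$ via $y\mapsto(q_1,\dots,q_m,y)$. Let $B_{n,i}\in\pi_1(\Omega W)\cong H_2(W)$ correspond to the outward oriented unit sphere about $q_i$. Classes in $\Omega W$ and their images in $\Omega\Cnf(n)$ get the same name.

Commutators in groups are $[a,b]=aba^{-1}b^{-1}$, and all iterated brackets are nested to the left: $[a,b,c]=[[a,b],c]$. The \emph{Samelson product} of $\alpha\in\pi_k(\Omega W)$ and $\beta\in\pi_l(\Omega W)$ is the class $[\alpha,\beta]$ on $S^k\wedge S^l$ whose pullback to $S^k\times S^l$ is the pointwise commutator of $\alpha$ and $\beta$. For a permutation $\sigma$ of $\{2,\dots,m\}$, put
\[
 B(n,\sigma)=[B_{n,1},B_{n,\sigma(2)},\dots,B_{n,\sigma(m)}]\in\pi_m(\Omega\Cnf(n))\cong\pi_n(\Cnf(n)).
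\]
The domain of this product is a smash product of $m$ circles. We identify it with $S^m=S^1\wedge\dots\wedge S^1$ by putting the circle of $B_{n,i}$ in the $i$th place. In passing to adjoints, the loop parameter comes last. Finally, $c:\T^k\to S^k$ denotes the map collapsing the $(k-1)$-skeleton, and $c^\#$ is precomposition with $c$.

\begin{mthm}[\cite{Koschorke97,CKS}]
The invariant $\kappa$ is injective on $BLM(n)$. Furthermore:
\begin{enumerate}
\item[(i)] The map $c^\#$ embeds $\pi_n(\Cnf(n))$ in $[\T^n,\Cnf(n)]$. Under this embedding, $\kappa(BLM(n))$ is the free abelian subgroup of rank $(n-2)!$ with basis $\{B(n,\sigma)\}$.
\item[(ii)] Every $L\in BLM(n)$ satisfies
\[
 \kappa(L)=\sum_\sigma\mu(1,\sigma(2),\dots,\sigma(n-1);n)(L)\,B(n,\sigma).
\]
\end{enumerate}
\end{mthm}

\begin{rem}
Our ordering of the circles is the one implicit in \cite{CKS}, where $B(n,\sigma)$ is identified with a commutator in which $B_{n,i}$ depends on the $i$th coordinate of the torus. If the circles are instead ordered as they occur in the bracket, then $B(n,\sigma)$ changes by $\operatorname{sgn}\sigma$, and this factor must be inserted in (ii). Other sign conventions for Samelson products and adjoints change all the $B(n,\sigma)$ by a common sign, which can be absorbed into the orientation of $S^n$.
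\end{rem}

Several ingredients are borrowed. The two lemmas of Section~\ref{S:words} are due in substance to Milnor \cite{Milnor54}, and Lemma~\ref{lem:collapse} goes back to Fox \cite{Fox} and Puppe \cite{Puppe}. We include their short proofs. Koschorke also compares $\kappa$ with the class of one component in the complement of the others \cite{Koschorke97,Koschorke03}. Representing free groups by maps from a product to a loop space is an idea of Cohen \cite{Cohen}, and our homomorphism $\Phi$ corresponds to the map $\phi$ of \cite{CKS}, which is defined there on generators and then compared with $\kappa$ by a cofibration argument.

The simplification has two sources. First, we define $\Phi$ by a formula from which both its multiplicativity and its relation to $\kappa$ are immediate. Second, we apply the resulting computation to sublinks. This replaces the Habegger--Lin theorem and both computations of Brunnian subgroups. Beyond elementary topology, we quote only the facts (1) and (2) of Section~\ref{S:torus} and, for part (ii) alone, the fact that the $\mu$-invariants are well defined.

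\section{Words in meridians}\label{S:words}

Put $u(s)=(\cos2\pi s,\sin2\pi s,0)$ for $s\in S^1=\R/\Z$, and let $U$ be the unlink with components $U_i(s)=q_i+u(s)$, $1\le i\le m$. Let $D_i$ be the closed ball of radius $3$ about $q_i$. The group $F=\pi_1(\R^3\setminus U,q_n)$ is free on meridians $x_1,\dots,x_m$. We choose the loop $x_i$ to have linking number $1$ with $U_i$ and to miss $D_j$ for $j\ne i$.

For $w\in F$, let $L_w\in LM(n)$ be the class of $U$ together with a last component representing $w$. Let $R$ be Milnor's \emph{reduced free group}, the quotient of $F$ in which any two conjugates of the same generator $x_i$ commute.

\begin{lem}\label{lem:word}
\textup{(a)} If the first $m$ components of $L$ form a trivial link, then $L=L_w$ for some $w\in F$.

\textup{(b)} The class $L_w$ depends only on the image of $w$ in $R$.
\end{lem}

\begin{proof}
(a) We may assume that $L$ is embedded. A generic link homotopy from $(L_1,\dots,L_m)$ to $U$ consists of ambient isotopies and finitely many self-crossings. Each self-crossing takes place near a short arc, which $L_n$ misses by general position. Carry $L_n$ along by the isotopies, and at the end homotope it in $\R^3\setminus U$ to a loop based at $q_n$.

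(b) Every element of the kernel of $F\to R$ is a product of commutators $[a,b]$, where $a$ and $b$ are conjugates of one generator $x_i$. So it suffices to show that $L_{[a,b]v}=L_v$ for $v\in F$.

Represent $v$ by an embedded loop $\gamma$. Each of $a$ and $b$ follows a path from $q_n$ to $U_i$, circles $U_i$ once, and returns. By general position, these two paths form an embedded arc which meets $U\cup\gamma$ only at its two ends and at $q_n$. Identify a thin neighborhood of this arc with $\C\times[0,1]$ so that it meets $U\cup\gamma$ in three segments $\{z_k\}\times[0,1]$. The first two lie on $U_i$, and the third lies on $\gamma$ and is oriented like $\gamma$.

Both $a$ and $b$ can be represented in this neighborhood. Hence $L_{[a,b]v}$ is obtained by replacing the third segment with the graph of a loop $\zeta$ that is a commutator in $\pi_1(\C\setminus\{z_1,z_2\},z_3)$. The space
\[
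 Y=\{(y_1,y_2,y_3)\in\C^3\mid y_1\ne y_3,\ y_2\ne y_3\}\cong\C^*\times\C^*\times\C
\]
has abelian fundamental group, so the loop $t\mapsto(z_1,z_2,\zeta(t))$ contracts in $Y$ relative to its basepoint. Taking graphs, we obtain a homotopy of the three strands, fixed at their ends, in which the third never meets the other two. The first two belong to the same component, so this is a link homotopy from $L_{[a,b]v}$ to $L_v$.
\end{proof}

Call a sequence $I=(i_1,\dots,i_k)$ of $k\geq1$ distinct elements of $\{1,\dots,m\}$ \emph{admissible} if $i_1$ is its smallest entry, and put $x_I=[x_{i_1},\dots,x_{i_k}]$. For $k=1$ this means $x_{i_1}$. The admissible sequences of length $m$ are the sequences $(1,\sigma(2),\dots,\sigma(m))$, and we denote their commutators by $x_\sigma$.

\begin{lem}\label{lem:normal}
Every element of $R$ is a product $\prod_I x_I^{e_I}$, with $e_I\in\Z$ and one factor for each admissible $I$.
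\end{lem}

\begin{proof}
We prove this, by induction on $m$, for any group generated by $x_1,\dots,x_m$ in which the normal closure $N_j$ of each $x_j$ is abelian. If $j$ occurs in $I$, then $x_I\in N_j$, so $x_j$ commutes with $x_I$.

Let $H$ be generated by the $x_I$ with $i_1=1$. It lies in $N_1$, so it is abelian. It is also normal. Indeed, if $i_1=1$ and $j$ does not occur in $I$, then $b=[x_I,x_j]$ is a generator of $H$ that commutes with $x_j$, whence
\[
 x_jx_Ix_j^{-1}=b^{-1}x_I,\qquad x_j^{-1}x_Ix_j=b\,x_I .
\]
Since $x_1\in H$, the whole group equals $H\cdot\langle x_2,\dots,x_m\rangle$. The induction hypothesis applies to the second factor.
\end{proof}

\section{Maps from the torus}\label{S:torus}

\begin{lem}\label{lem:collapse}
For a simply connected space $X$, the map $c^\#:\pi_n(X)\to[\T^n,X]$ is injective.
\end{lem}

\begin{proof}
Pinching a sphere off the top cell of $\T^n$ defines an action of $\pi_n(X)$ on $[\T^n,X]$, and $c^\#$ is the orbit map of the constant class. So it suffices to show that only $0$ is sent to the constant class.

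For a pointed space $Z$, let $\Lambda Z$ be its free loop space, based at the constant loop. The fibration $\Omega Z\to\Lambda Z\to Z$ has a section, so $\pi_{k+1}(Z)=\pi_k(\Omega Z)\to\pi_k(\Lambda Z)$ has trivial kernel for every $k\ge0$. Now $c^\#$ is the composite of $n$ such maps:
\[
 \pi_n(X)\to\pi_{n-1}(\Lambda X)\to\dots\to\pi_0(\Lambda^nX)=[\T^n,X].\qedhere
\]
\end{proof}

We next use two classical facts.
\begin{enumerate}
\item[(1)] Forgetting the last point is a fibration $\Cnf(n)\to\Cnf(m)$ with fiber $W$, and it has a section \cite{FN}. Hence $\pi_n(W)\to\pi_n(\Cnf(n))$ is injective.
\item[(2)] The Pontryagin ring $H_*(\Omega W;\Z)$ is the free associative algebra on the Hurewicz images $X_i$ of the $B_{n,i}$ \cite{BS}. The Hurewicz map takes Samelson products to graded commutators, up to sign \cite{Samelson}.
\end{enumerate}

\begin{lem}\label{lem:indep}
The classes $B(n,\sigma)$ are linearly independent in $\pi_n(\Cnf(n))$.
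\end{lem}

\begin{proof}
By (1) and (2), it suffices to show that the brackets $[X_1,X_{\sigma(2)},\dots,X_{\sigma(m)}]$ are independent in the free algebra. When such a bracket is expanded, whether graded or ungraded, each new letter is placed on the right or on the left of the preceding ones. Therefore
\begin{equation}\label{eq:leading}
\begin{split}
 [X_1,X_{\sigma(2)},\dots,X_{\sigma(m)}]={}&X_1X_{\sigma(2)}\cdots X_{\sigma(m)}\\
 &+(\text{monomials not beginning with }X_1).
\end{split}
\end{equation}
The first terms are distinct for distinct $\sigma$.
\end{proof}

\section{Proof of Main Theorem}\label{S:proof}

The theorem will follow from one computation.

\begin{prop}\label{prop:kappa}
If $w=\prod_\sigma x_\sigma^{e_\sigma}$, then $\kappa(L_w)=c^\#\bigl(\sum_\sigma e_\sigma B(n,\sigma)\bigr)$.
\end{prop}

\begin{proof}
We deform $\R^3$ so as to move each point $U_i(s_i)$ to the center $q_i$. Let $\rho(r)$ equal $1$ for $r\le1$, equal $0$ for $r\ge3$, and be linear in between. For $s=(s_1,\dots,s_m)\in\T^m$ and $\lambda\in[0,1]$, put
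\[
 h^\lambda_s(y)=y-\lambda\sum_{i=1}^m\rho(|y-q_i|)\,u(s_i),\qquad h_s=h_s^1 .
\]
The $i$th summand is $\frac12$-Lipschitz in $y$ and is supported in $D_i$. These balls are disjoint, so the sum is $\frac12$-Lipschitz and $h^\lambda_s$ is injective. Moreover $h_s^0$ is the identity, $h_s(q_n)=q_n$, and $h_s(U_i(s_i))=q_i$. In particular, $h_s$ maps $\R^3\setminus U$ into $W$. Define
\[
 \Phi:F\longrightarrow[\T^m,\Omega W],\qquad \Phi([\gamma])=[\,s\mapsto h_s\circ\gamma\,].
\]
The target is a group under pointwise multiplication of loops, and $\Phi$ is a homomorphism because composition with $h_s$ preserves concatenation.

If $\gamma$ represents $w$, then applying $h^\lambda_s$ to all $n$ points gives a homotopy in $\Cnf(n)$ between
\begin{equation}\label{eq:straighten}
 \bigl(U_1(s_1),\dots,U_m(s_m),\gamma(t)\bigr)\quad\text{and}\quad\bigl(q_1,\dots,q_m,h_s(\gamma(t))\bigr).
\end{equation}
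Thus $\kappa(L_w)$ is the adjoint of $\Phi(w)$, followed by the inclusion $W\subset\Cnf(n)$.

Take $\gamma=x_i$. This loop misses $D_j$ for $j\neq i$, so $h_s\circ x_i$ depends only on $s_i$. Hence $\Phi(x_i)$ is the pullback, along the $i$th projection $\T^m\to S^1$, of a class $\beta_i\in\pi_1(\Omega W)\cong H_2(W)$. The coefficient of $B_{n,j}$ in $\beta_i$ is the degree of the map
\[
 (s_i,t)\longmapsto h_s(x_i(t))-q_j\in\R^3\setminus\{0\},
\]
with the other coordinates of $s$ held fixed. By \eqref{eq:straighten}, this is the degree of $(s_i,t)\mapsto x_i(t)-U_j(s_j)$. For $j\ne i$ the latter map does not depend on $s_i$, so its degree is $0$. For $j=i$ its degree is Gauss's linking number of $U_i$ and $x_i$, which is $1$. So $\beta_i=B_{n,i}$.

It follows that $\Phi(x_\sigma)$ is the pointwise commutator
\[
 s\longmapsto[B_{n,1}(s_1),B_{n,\sigma(2)}(s_{\sigma(2)}),\dots,B_{n,\sigma(m)}(s_{\sigma(m)})],
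\]
which is $B(n,\sigma)\circ c$ by the definition of the Samelson product. Addition in $\pi_m(\Omega W)$ is induced by multiplication of loops, so $\Phi(w)=\bigl(\sum e_\sigma B(n,\sigma)\bigr)\circ c$. Passing to adjoints gives the proposition.
\end{proof}

By Lemmas~\ref{lem:collapse} and~\ref{lem:indep}, the class $\kappa(L_w)$ in Proposition~\ref{prop:kappa} determines the exponents $e_\sigma$. In particular, $L_w$ is nontrivial unless they all vanish. This holds for every $n\geq2$, so we may apply it to sublinks.

\begin{proof}[Proof of injectivity and of \textup{(i)}]
We claim that $BLM(n)$ consists exactly of the classes $L_w$ with $w=\prod_\sigma x_\sigma^{e_\sigma}$.

Each such class is homotopy Brunnian. Deleting the last component leaves $U$. Deleting $U_i$ sets $x_i=1$, which kills $w$, so the last component contracts in the complement of the remaining ones.

Conversely, let $L\in BLM(n)$. By Lemmas~\ref{lem:word} and~\ref{lem:normal}, $L=L_w$ with $w=\prod_Ix_I^{e_I}$. Suppose that $e_I\ne0$ for some $I$ of length less than $m$, and choose such an $I$ of least length. Delete all the $U_j$ with $j$ not in $I$. This kills every $x_J$ involving a deleted index. By minimality, the remaining factors with nonzero exponent are indexed by admissible rearrangements of $I$, and $x_I^{e_I}$ is among them. After renumbering in increasing order, this proper sublink has the form treated in Proposition~\ref{prop:kappa}, with a nonzero exponent. It is therefore nontrivial, a contradiction. This proves the claim.

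Since $\kappa(L_w)$ determines the $e_\sigma$, and these determine $L_w$, the map $\kappa$ is injective on $BLM(n)$. Part (i) follows from the claim, Proposition~\ref{prop:kappa}, and Lemmas~\ref{lem:collapse} and~\ref{lem:indep}.
\end{proof}

We now recall Milnor's definition \cite{Milnor54,Milnor57}. Let $L$ be an embedded link, and choose one meridian for each component. Modulo the $n$th term of the lower central series of $\pi_1(\R^3\setminus L)$, the longitude of $L_n$ is a word in these meridians. The \emph{Magnus expansion} $M$ replaces the $i$th meridian by $1+X_i$ in the ring of power series in noncommuting variables. Then $\mu(i_1,\dots,i_m;n)$ is the coefficient of $X_{i_1}\cdots X_{i_m}$ in the expansion of this word. Milnor proved that if $L$ is homotopy Brunnian and $(i_1,\dots,i_m)$ is a permutation of $(1,\dots,m)$, then this integer depends only on the link homotopy class of $L$.

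\begin{proof}[Proof of \textup{(ii)}]
Write $L=L_w$ with $w=\prod_\sigma x_\sigma^{e_\sigma}$. Take an embedded representative, with $x_1,\dots,x_m$ as its first $m$ meridians. Forgetting the last component kills the last meridian and sends the longitude to $w$. So $\mu(i_1,\dots,i_m;n)$ is a coefficient of $M(w)$.

The identity $aba^{-1}b^{-1}-1=(ab-ba)a^{-1}b^{-1}$ shows, by induction on the length, that $M(x_\sigma)=1+[X_1,X_{\sigma(2)},\dots,X_{\sigma(m)}]$ modulo terms of degree greater than $m$. Here the bracket is ungraded. Hence, modulo such terms,
\[
 M(w)=1+\sum_\sigma e_\sigma[X_1,X_{\sigma(2)},\dots,X_{\sigma(m)}].
\]
By \eqref{eq:leading}, $\mu(1,\sigma(2),\dots,\sigma(m);n)(L)=e_\sigma$. Proposition~\ref{prop:kappa} now gives (ii).
\end{proof}

\end{document}
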